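\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\diag}{diag}

\title{Operator space $G$-ification by matrix factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a central subgroup of a finite group $G$, with $(G,H)$ admissible.
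We give a short elementary proof of the theorem of Blecher and Kalantar that
an ergodic central $H$-modular operator space has exactly one reasonable
$G$-ification. The proof rests on two matrix identities, which handle real
and complex scalars, and concrete and abstract $G$-ifications, simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

The complexification $X_c=X+iX$ of a real Banach space usually carries many
natural norms. For operator spaces the ambiguity disappears: by a theorem of
Ruan \cite{R}, exactly one complex operator space structure on $X_c$ extends
that of $X$ and makes conjugation a complete isometry. Blecher and Kalantar
viewed $X_c$ as the module induced from the sign action of $\bZ_2\le\bZ_4$,
and extended Ruan's theorem to the module $X_G$ induced from a central
subgroup of a finite group. Their main result
\cite[Theorems 1, 3.3 and 4.7]{BK} is the following.

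\begin{thmintro}[Blecher--Kalantar]\label{main}
Let $G$ be a finite group, let $H\le Z(G)$, and let $\G\le\Aut_H(G)$ be such
that $(G,H)$ is $\G$-admissible. Then a real or complex ergodic central
$H$-modular operator space $X$ has one and only one $\G$-reasonable
$G$-ification, in either the concrete or the abstract sense.
\end{thmintro}

In \cite{BK} the action of $H$ is also assumed faithful. As in \cite{B2}, this
will not be needed.

Our purpose is to prove the theorem by multiplying matrices. Each $v\in X_G$
has a matrix $M(v)$ over $X$, of size $[G:H]$. We write down a row $r$ and a
rectangular matrix $w$, both partial isometries over the group algebra, such
that
\[
v=r\,M(v)\,r^*,\qquad\qquad
M(v)=w^*\,\diag\big(\sigma(v)\big)_{\sigma\in\G}\,w .
\]
In any $G$-ification it follows that
$\|v\|\le\|M(v)\|\le\max_{\sigma\in\G}\|\sigma(v)\|$. In a $\G$-reasonable one
the outer terms are equal, and the middle term depends only on $X$.

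We know of two earlier proofs. The one in \cite{BK} embeds $X_G$ in a
convolution $C^*$-algebra, shows that the resulting norms do not depend on how
$X$ is represented, and compares them with those of a given concrete
$G$-ification through a $*$-homomorphism which is proved to be injective.
Abstract $G$-ifications are then made concrete by means of operator space
multipliers and the Christensen--Effros--Sinclair theorem. The other proof is
part of the recent extension to discrete groups by Alam and Blecher \cite{AB}
and Blecher \cite{B2}. After the same passage to a concrete $G$-ification,
averaging over $\G$ shows that the coordinate projection onto $X$ is
completely contractive \cite[Theorem 3.3]{B2}. Uniqueness then follows from
two extremal properties of the canonical norms
\cite[Theorems 4.3 and 4.4]{AB}, which are obtained from a study of
$C^*$-algebra $G$-ifications.\footnote{For Section 4 of \cite{AB} we rely on
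the account in the introduction to that paper. Both \cite{AB} and \cite{B2}
mention a thesis with easier arguments for pairs of finite index, which we
have not seen.}

The argument below concerns finite groups only. It constructs no
$C^*$-algebra and uses no representation, extension or dilation theorem. Its
analytic content is that the operator norm is submultiplicative, and that the
norm of a diagonal matrix is the largest norm of an entry.

Several ingredients are borrowed. The matrix $M(v)$ is the `matrix form' of
\cite[Section 5.1]{BK}, which appears there after the main theorem. The
vanishing of the orbit sums $\sum_\sigma\sigma(g)$ is \cite[Lemma 2.4]{BK},
and we reprove it by the reindexing used in \cite[Theorem 3.3]{B2}. The
formula $\|M(v)\|=\max_\sigma\|\sigma(v)\|$ is implicit in the proofs of
\cite[Theorems 3.3 and 5.2]{BK}. Our contribution is to obtain it, and with it
the whole theorem, from the two factorizations. These have classical models.
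For the complexification they are the familiar $2\times2$ computation behind
Ruan's theorem. In general $w$ imitates the matrix of conjugates of a basis,
which diagonalizes the regular representation of a Galois extension, and the
coset representatives play the part of a Pimsner--Popa basis \cite{PP}.

Section \ref{sec:def} contains the definitions, Section \ref{sec:proof} the
proof, and Section \ref{sec:ex} two examples. No result from the papers above
is assumed. General references for complex and real operator spaces are
\cite{BLM} and \cite{B1}.

\section{The induced space}\label{sec:def}

Throughout, the scalar field $\bF$ is $\bR$ or $\bC$, the group $G$ is finite,
$H\le Z(G)$, and $g_1=1,g_2,\dots,g_m$ represent the cosets of $H$. The
automorphisms of $G$ fixing $H$ pointwise form the group $\Aut_H(G)$. The
terminology is that of \cite{BK}.

\begin{defn}
An operator space $X$ with a linear action of $H$ is \emph{central
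$H$-modular} if there are a complete isometry $\rho:X\to B(\cH)$ and a unitary
representation $\theta$ of $H$ on $\cH$ with
\[
\rho(hx)=\theta(h)\rho(x)=\rho(x)\theta(h),\qquad h\in H,\ x\in X.
\]
It is \emph{ergodic} if $H$ fixes no nonzero vector of $X$. For
$\G\le\Aut_H(G)$, the pair $(G,H)$ is \emph{$\G$-admissible} if for all
$g\in G\setminus H$ and $h\in H$ there is $\tau\in\G$ with $\tau(g)=gh$.
\end{defn}

From now on $X$ is a central $H$-modular operator space.

\subsection{Algebraic structure}
The induced space is
\[
X_G=\bF G\otimes_{\bF H}X=g_1X\oplus\dots\oplus g_mX ,
\]
where we write $gx$ for $g\otimes x$ and identify $X$ with $1\otimes X$. (In
the function model of \cite{BK}, $gx$ is the function $gh\mapsto h^{-1}x$
supported on $gH$.) Since $H$ is central and is fixed by $\Aut_H(G)$, the
formulas
\[
k(gx)l=(kgl)x,\qquad \sigma(gx)=\sigma(g)x
\qquad (k,g,l\in G,\ \sigma\in\Aut_H(G))
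\]
define an $\bF G$-bimodule structure and an action of $\Aut_H(G)$ on $X_G$.
Elements of $X$ commute with $G$ and are fixed by each $\sigma$. Also $hv=vh$
for $h\in H$, and $\sigma(kvl)=\sigma(k)\sigma(v)\sigma(l)$. We extend all
these actions entrywise to $M_n(X_G)=\bigoplus_i g_iM_n(X)$.

For $v\in M_n(X_G)$ define $M(v)=[x_{ij}]\in M_m(M_n(X))$ by
\begin{equation}\label{eq:M}
v\,g_j=\sum_{i=1}^m g_i\,x_{ij},\qquad j=1,\dots,m .
\end{equation}
The map $M$ is linear, and the case $j=1$ shows that it is injective.

\subsection{Norms}

\begin{defn}
An operator space $V$ with a left and a right action of $G$ is
\emph{$G$-modular} if there are complete isometries
$\Psi_\ell:V\to B(\cK_\ell)$ and $\Psi_r:V\to B(\cK_r)$, and unitary
representations $\pi_\ell,\pi_r$ of $G$ on $\cK_\ell,\cK_r$, with
\[
\Psi_\ell(gv)=\pi_\ell(g)\Psi_\ell(v),\qquad \Psi_r(vg)=\Psi_r(v)\pi_r(g).
\]
An (\emph{abstract}) \emph{$G$-ification} of $X$ is such a space $V$, together
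with a complete isometry $\Phi:X\to V$ satisfying
\[
\Phi(hx)=h\Phi(x),\qquad g\Phi(x)=\Phi(x)g,\qquad
V=\textstyle\bigoplus_{i}\Phi(X)g_i
\]
for $h\in H$, $g\in G$ and $x\in X$. It is \emph{concrete} if
$V\subseteq B(\cK)$ and both actions are multiplication by a single unitary
representation of $G$ on $\cK$.
\end{defn}

The map $gx\mapsto g\Phi(x)=\Phi(x)g$ is a linear bijection $X_G\to V$
respecting both actions. We use it to regard a $G$-ification as a sequence of
matrix norms on $X_G$ extending those of $X$. The $G$-ification is
\emph{$\G$-reasonable} if every $\sigma\in\G$ is a complete isometry for these
norms, and \emph{reasonable} if this holds with $\G=\Aut_H(G)$. Uniqueness in
Theorem \ref{main} means equality of the matrix norms. In other words,
$\Phi(x)g\mapsto\Phi'(x)g$ defines a complete isometry between any two
$\G$-reasonable $G$-ifications.

Give $\bF G$ its usual involution, with $g^*=g^{-1}$. Call a rectangular
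matrix $a$ over $\bF G$ a \emph{partial isometry} if $aa^*$ is idempotent.
Every unitary representation of $G$ then sends $aa^*$ to an orthogonal
projection, hence $a$ and $a^*$ to contractions. So in any $G$-ification
\begin{equation}\label{eq:contr}
\|a\,y\,a^*\|\le\|y\,a^*\|\le\|y\|
\end{equation}
for square matrices $y$ of the appropriate size over $M_n(X_G)$. The first
inequality is seen by applying $\Psi_\ell$, and the second by applying
$\Psi_r$.

\section{Existence and uniqueness of the $G$-ification}\label{sec:proof}

\begin{lem}\label{lem:key}
Fix any $G$-ification of $X$, and let $v\in M_n(X_G)$.
\begin{enumerate}
\item[(a)] $\|\sigma(v)\|\le\|M(v)\|$ for every $\sigma\in\Aut_H(G)$.
\item[(b)] If $X$ is ergodic and $(G,H)$ is $\G$-admissible, then
$\|M(v)\|\le\max_{\sigma\in\G}\|\sigma(v)\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Applying $\sigma$ to \eqref{eq:M} gives
\begin{equation}\label{eq:row}
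\sigma(v)\,\big[\sigma(g_1)\ \cdots\ \sigma(g_m)\big]
=\big[\sigma(g_1)\ \cdots\ \sigma(g_m)\big]\,M(v).
\end{equation}

(a) The row $r=m^{-1/2}[\sigma(g_1)\ \cdots\ \sigma(g_m)]$ satisfies $rr^*=1$.
Hence $\sigma(v)=rM(v)r^*$ by \eqref{eq:row}, and \eqref{eq:contr} applies.

(b) Consider the central projection $q=1-|H|^{-1}\sum_{h\in H}h$ in $\bF G$.
We have
\begin{equation}\label{eq:q}
qx=x\quad(x\in X),\qquad\qquad
q\sum_{\sigma\in\G}\sigma(g)=0\quad(g\in G\setminus H).
\end{equation}
The first equation holds because $\sum_h hx$ is $H$-fixed, hence zero. For the
second, let $s=\sum_{\sigma\in\G}\sigma(g)$. Given $h\in H$, choose
$\tau\in\G$ with $\tau(g)=gh$. Then $s=\sum_{\sigma\in\G}\sigma(\tau(g))=sh$,
and averaging over $h$ gives $sq=0$.

Now form the $|\G|\times m$ matrix
\[
w=|\G|^{-1/2}\,\big[\,q\,\sigma(g_j)\,\big]_{\sigma\in\G,\ 1\le j\le m}.
\]
The $(i,j)$ entry of $w^*w$ is $|\G|^{-1}q\sum_\sigma\sigma(g_i^{-1}g_j)$, so
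$w^*w=qI_m$ by \eqref{eq:q}. In particular $w^*$ is a partial isometry. With
$D=\diag(\sigma(v))_{\sigma\in\G}$, equation \eqref{eq:row} gives $Dw=wM(v)$,
one row at a time. Therefore
\begin{equation}\label{eq:diag}
w^*Dw=w^*wM(v)=qM(v)=M(v),
\end{equation}
and \eqref{eq:contr} yields
$\|M(v)\|\le\|D\|=\max_{\sigma\in\G}\|\sigma(v)\|$.
\end{proof}

Theorem \ref{main} is contained in the next statement, which also identifies
the norms.

\begin{thm}\label{thm:main}
Every real or complex central $H$-modular operator space $X$ has a reasonable
concrete $G$-ification whose norms are
\begin{equation}\label{eq:norm}
\|v\|=\|M(v)\|,\qquad v\in M_n(X_G),\ n\ge1 .
\end{equation}
If $X$ is ergodic and $(G,H)$ is $\G$-admissible, then every $\G$-reasonable
$G$-ification of $X$, concrete or abstract, has these norms.
\end{thm}

\begin{proof}
\emph{Existence.} Let
$\cK=\bF G\otimes_{\bF H}\cH=\bigoplus_i g_i\otimes\cH$, normed as $\cH^m$,
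and put
\[
\pi(g)(k\otimes\xi)=gk\otimes\xi,\qquad
\Phi(x)(k\otimes\xi)=k\otimes\rho(x)\xi .
\]
The operator $\Phi(x)$ is well defined since $\rho(x)$ commutes with
$\theta(H)$. Thus $\Phi=\rho\oplus\dots\oplus\rho$ is a complete isometry
whose range commutes with $\pi(G)$, and $\Phi(hx)=\pi(h)\Phi(x)$ since $H$ is
central. If $gg_j=g_ih$ with $h\in H$, then
\[
\pi(g)(g_j\otimes\xi)=g_i\otimes\theta(h)\xi,\qquad (gx)g_j=g_i(hx).
\]
The first equation shows that $\pi(g)$ is unitary. The two together show that
the matrix of $\pi(g)\Phi(x)$ on $\cH^m$ is $M(gx)$, with $\rho$ applied to
each entry. Since $M$ is injective, so is the linear map $X_G\to B(\cK)$
taking $gx$ to $\pi(g)\Phi(x)$. Its range is therefore a concrete
$G$-ification with the norms \eqref{eq:norm}. (It is complete when $X$ is,
because the coordinates of $v$ form the first column of $M(v)$.) By Lemma
\ref{lem:key}(a), each $\sigma\in\Aut_H(G)$ is a complete contraction for
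these norms. So is $\sigma^{-1}$, and hence the $G$-ification is reasonable.

\emph{Uniqueness.} In a $\G$-reasonable $G$-ification, Lemma \ref{lem:key}
gives
\[
\|v\|\le\|M(v)\|\le\max_{\sigma\in\G}\|\sigma(v)\|=\|v\|,
\qquad v\in M_n(X_G). \qedhere
\]
\end{proof}

\begin{remark}
The known complements to Theorem \ref{main} come from the same proof. Under
its hypotheses a $\G$-reasonable $G$-ification has the norms \eqref{eq:norm},
so it is reasonable; this is \cite[Corollary 3.5]{BK}. Without ergodicity or
admissibility, Lemma \ref{lem:key}(a) shows that the norms \eqref{eq:norm}
dominate those of every $G$-ification. This was stated for abelian $G$ in
\cite[Remark 3.4]{BK}, and proved for amenable $G$ in \cite{AB}.

It is also noted in \cite[Remark 3.4]{BK} that for uniqueness it suffices that
$s=\sum_{\sigma\in\G}\sigma(g)$ annihilate $X_G$ for each $g\notin H$. To
recover this, let $1-q$ be the unit of the ideal $J=\{c\in\bF H:cX=0\}$ of the
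commutative semisimple algebra $\bF H$. It is a normal idempotent, hence a
projection. Write $s=\sum_ig_ic_i$ with $c_i\in\bF H$. Then $sX=0$ forces
each $c_i\in J$, so $sq=0$. Thus \eqref{eq:q} holds for this $q$, and the rest
of the proof is unchanged.
\end{remark}

\section{Examples}\label{sec:ex}

Here $X$ is a real operator space and $H=\{\pm1\}$ acts by sign.

\subsection{The complex numbers}
Take $G=\{\pm1,\pm i\}$, with representatives $1,i$, and $\G=\Aut_H(G)$. Then
$q\,\bR G\cong\bC$, and for $v=x+iy$ the identity \eqref{eq:diag} reads
\[
\frac12\begin{bmatrix}1&1\\-i&i\end{bmatrix}
\begin{bmatrix}x+iy&0\\0&x-iy\end{bmatrix}
\begin{bmatrix}1&i\\1&-i\end{bmatrix}
=\begin{bmatrix}x&-y\\y&x\end{bmatrix}.
\]
In this case Theorem \ref{thm:main} gives Ruan's theorem.

\subsection{The quaternions}
Take $G=Q_8$, with representatives $1,i,j,k$, and $\G=\Inn(Q_8)$. Then
$q\,\bR G\cong\bH$, and for $v=a+ib+jc+kd$ we have
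\[
w=\frac12\begin{bmatrix}
1&i&j&k\\ 1&i&-j&-k\\ 1&-i&j&-k\\ 1&-i&-j&k
\end{bmatrix},\qquad
M(v)=\begin{bmatrix}
a&-b&-c&-d\\ b&a&-d&c\\ c&d&a&-b\\ d&-c&b&a
\end{bmatrix}.
\]
Again $w$ is unitary, so \eqref{eq:diag} diagonalizes $M(v)$. If instead
$\G=\Aut(Q_8)$, then $w$ is a $24\times4$ isometry over $\bH$ and
\eqref{eq:diag} is only a compression, which is all that the proof requires.

\end{document}
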